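\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathcal I}
\newcommand{\BB}{\mathcal B}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\ }

\begin{document}

\title[Norm expansion and balanced domains]{Norm expansion and the problem of
Wiegerinck for balanced domains in $\C^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Bergman space of a pseudoconvex domain can have finite positive dimension.
For balanced domains, this was known to be impossible only in $\C$ and $\C^2$.
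We show that it is impossible in $\C^3$: the Bergman space of every
pseudoconvex balanced domain in $\C^3$ is trivial or infinite-dimensional. No
regularity is assumed. The same holds for complete Hartogs domains over $\C^2$
given by a plurisubharmonic function of logarithmic growth. Expanding the norm
along a zero variety leads to a sequence of weighted Bergman spaces on a
rational surface, and we prove that if one of these is nontrivial, then
infinitely many are. The main tool is a Riemann--Roch inequality valid for
arbitrary closed positive currents.
\end{abstract}

\maketitle

\section{Introduction}

\noindent{\bf The general setup.}
For a domain $\Omega$ in $\C^n$, let $A^2(\Omega)$ be the Bergman space of
square integrable holomorphic functions. Wiegerinck \cite{Wi} proved that for
$n=1$ this space is trivial or infinite-dimensional, and that the dichotomy
fails for some nonpseudoconvex domains in $\C^2$. His problem, whether it holds
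for pseudoconvex domains, was recently answered in the negative by Yuan
\cite{Yu}, for every $n\ge2$.

The problem remains for balanced domains, that is, those with
$\lambda\Omega\subset\Omega$ for $|\lambda|\le1$. Such a domain has the form
$\{h<1\}$, where $h(\lambda z)=|\lambda|h(z)$, and it is pseudoconvex precisely
when $\log h$ is plurisubharmonic. The question is then the following. If one
nonzero homogeneous polynomial is square integrable on $\Omega$, are there such
polynomials of arbitrarily high degree? We prove that the answer is yes for
$n=3$.

\head{The norm expansion.}
Let $u\not\equiv-\infty$ be plurisubharmonic on $\C^2$, and put
$$\Omega_u=\big\{(\zeta,w)\in\C^2\times\C:\ |w|<e^{-u(\zeta)}\big\}.$$
Hedenmalm, Shimorin, and Sola \cite{HSS} study a Bergman space by filtering it
according to the order of vanishing along a zero variety. The orthogonal
differences of this filtration are Hilbert spaces of functions on the variety.
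For $\Omega_u$ and the variety $w=0$, the outcome is the Hartogs expansion
(compare \cite{Li}): if $f=\sum_{m\ge1}f_m(\zeta)w^{m-1}$, then
\begin{equation}\label{normexp}
\|f\|^2_{A^2(\Omega_u)}=\sum_{m=1}^{+\infty}\frac{\pi}{m}
\int_{\C^2}|f_m|^2e^{-2mu}\,dV.
\end{equation}
Thus $A^2(\Omega_u)$ is the orthogonal sum of the weighted Bergman spaces
$A^2(\C^2,e^{-2mu})$. A balanced domain in $\C^3$ takes the form $\Omega_u$
after a birational change of variables, with $u$ of logarithmic growth, and
each summand then has finite dimension. In \cite{HSS}, the summands are computed
by means of automorphisms. We have no automorphisms at our disposal, so we
compactify the zero variety and estimate the dimensions of the summands instead.

\head{Applications.}
In Sections \ref{sec-germs} and \ref{sec-surface}, we obtain a lower bound for
the dimension of a weighted Bergman space on a rational surface
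(Theorem \ref{thm-RR}). In Section \ref{sec-mult}, we use it to show that
{\em if one term of the expansion is nontrivial, then infinitely many are}
(Theorem \ref{thm-rec}). In Section \ref{sec-domains}, we conclude that {\em the
Bergman space of every pseudoconvex balanced domain in $\C^3$ is trivial or
infinite-dimensional} (Theorem \ref{thm-main}). This also yields a criterion
for arbitrary pseudoconvex domains in $\C^3$ (Corollary \ref{cor-BZ}). We do not
settle the case of balanced domains in $\C^n$ with $n\ge4$.

The closest earlier results concern a zero variety of dimension one. Jucha
\cite{Ju} proved the dichotomy for complete Hartogs domains over $\C$. From this,
Pflug and Zwonek \cite{PZ} obtained it for balanced domains in $\C^2$, and
B\l ocki and Zwonek \cite{BZ} derived the two-dimensional version of Corollary
\ref{cor-BZ}. In higher dimensions, sufficient conditions for infinite dimension
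are given in \cite{GHH} and \cite{Bo}. The recent paper \cite{Ap} extends the
dichotomy for balanced domains in $\C^2$ to $A^p$ with $1\le p<4$, and shows that
for $p>4$ it fails in every dimension $n\ge2$.

Several ideas below come from elsewhere. Recurrence of fractional parts is used
in \cite{Ju} and in Shokurov's theory of complements \cite{Sh}. The attenuation
of singularities by blowing up appears in \cite{Gu}, and intersection numbers
taken over all blow-ups in \cite{BFJ}. The greedy ordering in Section
\ref{sec-germs} is modelled on the $P$-orderings of Bhargava \cite{Bh}.

\head{A simple example.}
Take $u=\frac23\log|(\zeta_1^3-1)(\zeta_2^3-1)|$. The space
$A^2(\C^2,e^{-2mu})$ is spanned by
$$(\zeta_1^3-1)^{2k}(\zeta_2^3-1)^{2k}$$
when $m=3k+1$, and it is trivial for all other $m$. So the dimensions need not
grow, and the nontrivial terms may be singled out by an arithmetic condition.
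For a general weight, there may be infinitely many singular curves with
irrational coefficients, in addition to a part which charges no curve.

\head{Notation.}
For real $x$, we write $\lfloor x\rfloor$ for the integer part, $\{x\}$ for the
fractional part, $x_+$ for $\max(x,0)$, and $\|x\|$ for the distance to $\Z$.
We put
$$q(x)=\{x\}(1-\{x\}).$$
We use the following form of Dirichlet's theorem: given finitely many reals
$v_i$ and $\eta>0$, the set of positive integers $k$ with $\|kv_i\|<\eta$ for
all $i$ is infinite and has bounded gaps.

\section{Multiplier ideals of curve germs}
\label{sec-germs}

\noindent{\bf Preliminaries.}
Let $o$ be a point of a smooth surface. Let $B=\sum b_CC$ be a finite sum of
reduced curve germs $C=\{f_C=0\}$ at $o$, without common branches, with
$0<b_C<1$. The multiplier ideal $\II(B)\subset\OO_o$ consists of the germs $g$
for which $|g|^2\prod|f_C|^{-2b_C}$ is integrable near $o$. We write
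$\ell_o(B)$ for its codimension.

Let $\delta_o(C)$ be the delta invariant of $C$, and put
$\rho_o(C)=\sum_\beta(m_\beta-1)$, where $\beta$ runs over the branches of $C$
and $m_\beta$ is the multiplicity of $\beta$. We shall estimate the quantity
\begin{equation}\label{Gamma}
\Gamma_o(B)=\sum_{C\ne C'}b_Cb_{C'}(C\cdot C')_o
+\sum_Cb_C^2\big(2\delta_o(C)+\rho_o(C)\big)-2\ell_o(B).
\end{equation}
Sums over distinct indices always run over ordered pairs.

Choose coordinates $(x,y)$ at $o$ such that no branch is tangent to $x=0$. Let
$\phi_1(x),\dots,\phi_n(x)$ be the Puiseux roots of $\prod f_C$, and put
$b_i=b_C$ if $\phi_i$ is a root of $f_C$. Up to bounded factors, the weight is
$$W=\prod_i|y-\phi_i(x)|^{-2b_i}.$$
Let $\gamma_{ij}$ be the order in $x$ of $\phi_i-\phi_j$, with
$\gamma_{ii}=+\infty$. The sum of $\gamma_{ij}$ over the roots $\phi_i$ of $C$
and $\phi_j$ of $C'$ is $(C\cdot C')_o$. The sum over pairs of distinct roots of
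$C$ is the order of the discriminant, which equals $2\delta_o(C)+\rho_o(C)$
(see \cite{Wa}). Hence
\begin{equation}\label{Gamma2}
\Gamma_o(B)=\sum_{i\ne j}b_ib_j\gamma_{ij}-2\ell_o(B).
\end{equation}
For $t>0$, the sets $I_i(t)=\{j:\gamma_{ij}\ge t\}$ form a partition
$\mathcal P(t)$ of $\{1,\dots,n\}$. We write $s(I)=\sum_{i\in I}b_i$.

\head{Ordering the roots.}
We choose indices $i_1,i_2,\ldots$, with repetitions allowed, as follows. Given
$i_1,\dots,i_k$, where $k\ge0$, let $n_k(I)$ be the number of $l\le k$ with
$i_l\in I$, and put
$$F_k(i,t)=\int_0^t\big(s(I_i(t'))-1-n_k(I_i(t'))\big)\,dt',\qquad
\theta_k=\max_{i,\,t\ge0}F_k(i,t).$$
The maximum is attained, since the integrand is at most $b_i-1<0$ for large
$t'$. If $\theta_k=0$, we stop. Otherwise, we let $(i_{k+1},t_{k+1})$ be a point
where the maximum is attained.

\begin{lem}\label{lem-greedy}
The process stops at some $k=N$, and
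$$\sum_{k<N}\theta_k\le\int_0^{+\infty}\sum_{I\in\mathcal P(t)}
\sum_{j\ge1}(s(I)-j)_+\,dt.$$
\end{lem}

\begin{proof}
If $\theta_k>0$, then some set $I$ containing $i_{k+1}$ has $n_k(I)<s(I)-1$, and
$n_{k+1}(I)=n_k(I)+1$. This can happen only finitely often. Next, fix $t$ and
$I\in\mathcal P(t)$. The pair $(t,I)$ contributes $s(I)-1-n_k(I)$ to the
integrand defining $\theta_k$ when $t\le t_{k+1}$ and $i_{k+1}\in I$. For
different such $k$, the numbers $n_k(I)$ are different nonnegative integers.
Summing over $k$ gives the estimate.
\end{proof}

\begin{lem}\label{lem-length}
We have $\ell_o(B)\le\sum_{k<N}\theta_k$.
\end{lem}

\begin{proof}
Put $P_k=\prod_{l\le k}(y-\phi_{i_l}(x))$ for $0\le k\le N$, and fix a small
$x\ne0$. Suppose that $\phi_i(x)$ is the root nearest to $y$, and write
$|y-\phi_i|=|x|^t$. Then, for every $j$,
$$|y-\phi_j|\asymp\max\big(|y-\phi_i|,|\phi_i-\phi_j|\big)
\asymp|x|^{\min(t,\gamma_{ij})}.$$
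In polar coordinates about $\phi_i$, the measure $|P_k|^2W\,dA(y)$ is therefore
comparable to $|x|^{-2F_k(i,t)}\log(1/|x|)\,dt\,d\arg(y-\phi_i)$. As
$F_k(i,t)$ decreases linearly for large $t$, we obtain
\begin{equation}\label{fibre}
\int_{|y|<1/2}|P_k|^2W\,dA(y)=O\big(|x|^{-2\theta_k}\log(1/|x|)\big).
\end{equation}

Let $x=\xi^e$, with $e$ such that all the roots are holomorphic in $\xi$. Let
$\mathfrak a$ be the ideal of those $g\in\C\{\xi,y\}$ for which, with some $r>0$,
$$\int_{|y|<r}|g|^2W\,dA(y)=O\big(\log(1/|\xi|)\big).$$
By \eqref{fibre}, it contains $\xi^{\lceil e\theta_k\rceil}P_k$ for $k\le N$. In
particular, it contains $P_N$. By Weierstrass division, $P_0,\dots,P_{N-1}$
generate $\C\{\xi,y\}/(P_N)$ over $\C\{\xi\}$. So the codimension of
$\mathfrak a$ is at most $\sum_{k<N}\lceil e\theta_k\rceil$.

On the other hand, $\mathfrak a$ is invariant under multiplication of $\xi$ by
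$e$-th roots of unity. Hence
$\mathfrak a=\bigoplus_{j=0}^{e-1}\xi^j\mathfrak a_j$, with
$\mathfrak a_j\subset\C\{x,y\}$. For $g\in\mathfrak a_j$, the integral in $y$ is
$O(|x|^{-2j/e}\log(1/|x|))$, which is integrable in $x$. Thus
$\mathfrak a_j\subset\II(B)$, and
$e\,\ell_o(B)\le\sum_{k<N}\lceil e\theta_k\rceil$. Divide by $e$ and let
$e\to+\infty$.
\end{proof}

\head{The local estimate.}
The two lemmas give the following bound.

\begin{thm}\label{thm-local}
We have $\Gamma_o(B)\ge0$. If one of the germs, say $E$, is smooth, then
$$\Gamma_o(B)\ge2\min(b_E,1-b_E)\sum_{C\ne E}q(b_C)\,(C\cdot E)_o.$$
If $B$ consists of two smooth transversal germs, with coefficients $b$ and $b'$,
then $\Gamma_o(B)=2bb'$.
\end{thm}

\begin{proof}
For $s=s(I)$, we have
$$2\sum_{j\ge1}(s-j)_+=s^2-s+q(s)=\sum_{i\ne j\in I}b_ib_j-G(I),$$
where $G(I)=\sum_{i\in I}q(b_i)-q(s)$. By \eqref{Gamma2} and the two lemmas,
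$$\Gamma_o(B)\ge\int_0^{+\infty}\sum_{I\in\mathcal P(t)}G(I)\,dt.$$
For $a,b\in[0,1]$, a direct computation gives
\begin{equation}\label{qsub}
q(a)+q(b)-q(a+b)=2\min\big(ab,(1-a)(1-b)\big)\ge2\min(a,1-a)\,q(b).
\end{equation}
So $q$ is subadditive, and $G\ge0$. This proves the first assertion.

Next, let $\phi_1$ be the root of $E$, and put $c=2\min(b_1,1-b_1)\le1$. For a
set $I$ containing $1$, put $s'=s(I)-b_1$ and
$Q=\sum_{i\in I\setminus\{1\}}q(b_i)$, so that $Q\ge q(s')$. By \eqref{qsub},
$$G(I)\ge Q-q(s')+c\,q(s')\ge c\,Q.$$
With $I=I_1(t)$, integration in $t$ yields
$\Gamma_o(B)\ge c\sum_{i\ne1}q(b_i)\gamma_{1i}$, which is the second assertion.
In the last case, $\ell_o(B)=0$.
\end{proof}

\section{Weighted Bergman spaces on a rational surface}
\label{sec-surface}

\noindent{\bf Preliminaries.}
Let $Y$ be a smooth projective rational surface, with canonical class $K=K_Y$.
Then $\chi(\OO_Y)=1$, the class $K$ is not pseudoeffective, and
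$\operatorname{Pic}(Y)=H^2(Y,\Z)$ is a lattice in $H^2(Y,\R)$. We write $\equiv$
for equality of classes. A curve is irreducible, except that the smooth curves
called $H$ may be disconnected.

By a {\em current} we mean a closed positive $(1,1)$-current, normalized so that
$\log|g|$ is a potential for the divisor of $g$. Its Lelong number at $x$ is
$\nu(T,x)$. We need four standard results about a current $T$ with local
potential $\varphi$. For the first two, see \cite{De2}.
\begin{itemize}
\item (Siu) The sets $\{\nu(T,\cdot)\ge c\}$, $c>0$, are analytic. There is a
unique decomposition $T=R+\sum v_CC$, with $v_C\ge0$, where the current $R$
charges no curve. We call $R$ the {\em diffuse part} of $T$, and the $C$ with
$v_C>0$ the {\em curves of $T$}.
\item (Skoda) If $\nu(T,x)<1$, then $e^{-2\varphi}$ is integrable near $x$.
\item (Demailly \cite{De1}) The class of a current which charges no curve is nef.
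\item (Strong openness \cite{FJ,GZ}) If $g$ is holomorphic and
$|g|^2e^{-2\varphi}$ is integrable near a point, then so is
$|g|^2e^{-2(1+\varepsilon)\varphi}$ for some $\varepsilon>0$.
\end{itemize}

Suppose that the class of $T$ is that of a line bundle $L$. The potentials then
define a singular metric on $L$. We let $A^2(T)$ be the space of sections
$\omega\in H^0(Y,K+L)$ with $\int_Y|\omega|^2e^{-2\varphi}<+\infty$. Since
$e^{-2\varphi}$ is locally bounded below, a section with finite norm extends
across any analytic set. Put
$$\lfloor T\rfloor=\sum\lfloor v_C\rfloor C,\qquad \{T\}=T-\lfloor T\rfloor.$$
Every element of $A^2(T)$ vanishes on the divisor $\lfloor T\rfloor$, and
division by its canonical section identifies $A^2(T)$ with $A^2(\{T\})$.

\head{Models.}
A {\em model} of $Y$ is a composition $\sigma:Y'\to Y$ of blow-ups of points. We
identify curves with their strict transforms, and we let $T$ stand for
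$\sigma^*T$ on $Y'$. This changes neither $A^2(T)$ nor the numbers $v_C$. The
diffuse part of $T$ on $Y'$ is denoted by $R_{Y'}$.

If $Y'$ is the blow-up of $x$, with exceptional curve $E$, and $\mu=\nu(R,x)$,
then $R_{Y'}=\sigma^*R-\mu E$. Therefore
$$R_{Y'}^2=R^2-\mu^2,\qquad R_{Y'}\cdot C=R\cdot C-\mu\operatorname{mult}_xC,
\qquad R_{Y'}\cdot E=\mu.$$
All the classes $R_{Y'}$ are nef. It follows, by blowing up once more, that
$\nu(R_{Y'},\cdot)\le\mu$ on $E$. It also follows that for each $\eta>0$ there
is a model on which $\nu(R_{Y'},\cdot)<\eta$ everywhere. We put
$$\langle R^2\rangle=\inf_{Y'}R_{Y'}^2\ge0,\qquad
\langle R\cdot C\rangle=\inf_{Y'}R_{Y'}\cdot C\ge0.$$
If $\widetilde S$ is the strict transform of a current $S$, then
\begin{equation}\label{discrep}
K_{Y'}+\widetilde S\equiv\sigma^*(K_Y+S)+\sum_x(1-s_x)E_x^*.
\end{equation}
Here $x$ runs over the points blown up, and $E_x^*$ is the total transform of
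the exceptional curve over $x$. The number $s_x$ is the Lelong number at $x$ of
the strict transform of $S$, so $s_x\le\max\nu(S,\cdot)$.

For a curve $C$ of geometric genus $g(C)$, we put $\rho(C)=\sum_o\rho_o(C)$ and
$$\tau(C)=\max\big(1,\ \rho(C)+2-2g(C)\big).$$
This number does not increase when we pass to a model. If $A$ is very ample, a
general pencil in $|A|$ maps the normalization of $C$ to $\PP^1$ with degree
$A\cdot C$. The map ramifies to order at least $m_\beta-1$ at each branch
$\beta$. So the Riemann--Hurwitz formula gives
\begin{equation}\label{tau}
\tau(C)\le2\,A\cdot C.
\end{equation}

\head{A lower bound for the dimension.}
We now sum the local estimate over the surface.

\begin{thm}\label{thm-RR}
Let $S=\Sigma+\sum b_CC$ be a current with integral class and diffuse part
$\Sigma$, where $0\le b_C<1$. Let $c>0$, and let $H$ be a smooth curve, possibly
empty, such that $c/2\le b_E\le1-c/2$ for each of its components $E$. Then
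\begin{multline*}
2\dim A^2(S)\ge\Sigma\cdot K+\tfrac12\langle\Sigma^2\rangle
+2\sum_Cb_C\langle\Sigma\cdot C\rangle\\
+\sum_C\big(q(b_C)\,K\cdot C-b_C^2\,\tau(C)\big)
+c\sum_{C\not\subset H}q(b_C)\,H\cdot C.
\end{multline*}
\end{thm}

\begin{proof}
All the series converge absolutely, by \eqref{tau} and
$\sum b_C\,A\cdot C<+\infty$.

Consider first a finite sum $B=\sum b_C'C$ with $0<b_C'<1$. We sum \eqref{Gamma}
over all points and use the genus formula
$2\sum_o\delta_o(C)=C^2+K\cdot C+2-2g(C)$. This gives
\begin{equation}\label{finite}
B\cdot(K+B)-2\sum_o\ell_o(B)\ge
\sum_C\big(q(b_C')K\cdot C-(b_C')^2\tau(C)\big)+\sum_o\Gamma_o(B).
\end{equation}
Let $N$ be the line bundle in the class of $S$. As $N$ is pseudoeffective,
$h^2(K+N)=h^0(-N)\le1$. So Riemann--Roch gives $2h^0(K+N)\ge N\cdot(K+N)$. If
every germ in $\II(B)$ is square integrable for the weight of $S$, then
\begin{equation}\label{count}
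2\dim A^2(S)\ge N\cdot(K+N)-2\sum_o\ell_o(B).
\end{equation}
We shall construct such divisors $B$ with classes tending to $N$.

Fix $0<\varepsilon<1$ with $(1+\varepsilon)\sup b_C<1$. Choose a model
$\sigma:Y'\to Y$ on which $\nu(\Sigma_{Y'},\cdot)<\varepsilon/4$. Let $S_J$ be
the sum of the first $J$ terms $b_CC$. Take $J$ so large that $S_J$ involves all
the components of $H$, and that the pull-back of the remaining terms has Lelong
numbers less than $\varepsilon/4$. Then
$$\sigma^*S=Z+S',\qquad Z=\sigma^*S_J+(\sigma^*\Sigma-\Sigma_{Y'}),$$
where $Z$ is a finite effective divisor and $\nu(S',\cdot)<\varepsilon/2$.

Choose a small ample class $A'$ on $Y'$ such that $\Sigma_{Y'}+A'$ is rational.
For large and divisible $n$, let $G_1,G_2$ be general members of the very ample
system $|n(\Sigma_{Y'}+A')|$. Put
$$B=(1+\varepsilon)\Big(S_J+\frac1{2n}\sigma_*(G_1+G_2)\Big).$$
The class $\sigma^*\sigma_*A'-A'$ is that of an effective exceptional divisor,
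because $A'$ is ample. Hence $\sigma^*B\ge(1+\varepsilon)Z$.

Suppose that a local holomorphic $2$-form on $Y$ is square integrable for the
weight of $B$. Its pull-back $\omega$ is then square integrable for the weight
of $(1+\varepsilon)Z$. By Skoda's theorem, it is also square integrable for the
weight of $\varepsilon^{-1}(1+\varepsilon)S'$. H\"older's inequality for the
measure $|\omega|^2$ shows that it is square integrable for the weight of
$Z+S'$. Thus \eqref{count} holds for $B$.

We next estimate $\sum_o\Gamma_o(B)$ by Theorem \ref{thm-local}. The curves
$G_1,G_2$ meet each other and the curves of $S_J$ transversally. They do so away
from the exceptional curves of $\sigma$, at points lying on no third curve.
These crossings contribute at least
$$\frac{2\,G_1\cdot G_2}{(2n)^2}
+2\sum_{C\subset S_J}b_C\frac{(G_1+G_2)\cdot C}{2n}
\ \ge\ \tfrac12\langle\Sigma^2\rangle
+2\sum_{C\subset S_J}b_C\langle\Sigma\cdot C\rangle.$$
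The points where $H$ meets other curves of $S_J$ are different from these
crossings. They contribute at least
$$(c-2\varepsilon)\sum_{C\subset S_J,\ C\not\subset H}
q\big((1+\varepsilon)b_C\big)\,H\cdot C.$$
All other points contribute nonnegative amounts. Finally, by \eqref{tau}, the
terms of $\sigma_*G_1$ and $\sigma_*G_2$ in the first sum on the right of
\eqref{finite} add up to $(1+\varepsilon)K\cdot(\Sigma+\sigma_*A')+O(1/n)$.

Combine \eqref{finite} with \eqref{count}. Let $n\to+\infty$, $A'\to0$,
$J\to+\infty$, and $\varepsilon\to0$, in this order. The class of $B$ tends to
$N$, and the theorem follows by dominated convergence.
\end{proof}

\section{Multiples of a weight}
\label{sec-mult}

\noindent{\bf Preliminaries.}
Let $X$ be a smooth projective rational surface. Let $T=R+\sum v_CC$ be a
current on $X$ whose class is that of a line bundle $L$. We assume that $A^2(T)$
contains a nonzero element $f$. We call $T$ {\em recurrent} if
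$A^2(mT)\ne\{0\}$ for infinitely many positive integers $m$. The first lemma
extracts a numerical consequence from the existence of $f$.

\begin{lem}\label{lem-model}
There are a model $Y_0$ of $X$, a number $\varepsilon_0>0$, and a current
$\Delta=\sum\delta_CC$ on $Y_0$, with $0\le\delta_C\le\{v_C\}$, such that
$K_{Y_0}+R_{Y_0}+\Delta$ is pseudoeffective and
$\nu(R_{Y_0}+\Delta,\cdot)\le1-\varepsilon_0$ everywhere.
\end{lem}

\begin{proof}
On a model $Y$, let $n_C\ge\lfloor v_C\rfloor$ be the order along $C$ of $f$,
viewed as a section of $K_Y+L$. Put $\Delta_Y=\sum(v_C-n_C)_+C$. Each
coefficient is $0$ or $\{v_C\}$, and
$$K_Y+R_Y+\Delta_Y\equiv\sum(n_C-v_C)_+C$$
is pseudoeffective. By strong openness and compactness, there is an
$\varepsilon>0$ such that $n_C+1>(1+\varepsilon)v_C$ for all curves on all
models. So a curve of $\Delta_Y$ has $n_C<1/\varepsilon$.

By Siu's theorem, $R_Y+\Delta_Y$ has Lelong number at least $1$ at only finitely
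many points. Blow these up, and repeat. If the process does not stop, then
K\"onig's lemma gives an infinite chain $x_1,x_2,\ldots$ of such points, with
$x_{i+1}$ on the exceptional curve $E_i$ over $x_i$. We have
$n_{E_{i+1}}\ge n_{E_i}+1$. So from some index $i_0$ on, the curves $E_i$ do not
occur in $\Delta_Y$, and near $x_i$ we are dealing with the strict transform of
one fixed current.

The Lelong numbers of its diffuse part at the points $x_i$ are square summable.
The multiplicity of each of its curves at $x_i$ is nonincreasing. It is
eventually $0$, with the possible exception of one curve, for which it is
eventually $1$. By dominated convergence, the Lelong numbers at $x_i$ tend to a
limit less than $1$, which is a contradiction. So the process stops, and upper
semicontinuity of the Lelong number provides $\varepsilon_0$.
\end{proof}

\begin{lem}\label{lem-pencil}
Suppose that infinitely many curves on a rational surface $Y$ are orthogonal to
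a nef class $N\ne0$. Then there is a morphism $Y\to\PP^1$ with connected fibers,
which contracts all these curves and whose fibers are proportional to $N$.
\end{lem}

\begin{proof}
A linear relation among the classes of these curves gives nonzero effective
divisors $Z_+\equiv Z_-$ which are orthogonal to $N$ and have no common
component. Then $Z_+^2=Z_+\cdot Z_-\ge0$. By the Hodge index theorem, $Z_+^2=0$
and $Z_+$ is proportional to $N$. So $Z_+$ and $Z_-$ are disjoint and span a
pencil without base points. Take its Stein factorization.
\end{proof}

\head{Weights carried by a pencil.}
In the most degenerate cases, we obtain new sections by multiplying $f$.

\begin{lem}\label{lem-multiply}
Suppose that on some model $Y$, the current $R_Y$ has no positive Lelong
numbers, and $R_Y\equiv\lambda N$, where $\lambda\ge0$ and $N$ is an effective
integral divisor. Suppose also that one of the following holds.

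{\rm(a)} The current $T$ has finitely many curves.

{\rm(b)} The divisor $N$ is a fiber of a morphism $Y\to\PP^1$ with connected
fibers, which contracts all but finitely many curves of $T$.

Then $T$ is recurrent.
\end{lem}

\begin{proof}
After further blow-ups, which preserve the hypotheses, we may write
$$T=R_Y+\sum_{C\in\mathcal C}v_CC+\sum_i\alpha_iF_i.$$
Here $\mathcal C$ is finite, and its curves form a divisor with simple normal
crossings. The $F_i$ are distinct smooth fibers which meet this divisor
transversally at smooth points, and $\alpha=\sum\alpha_i<1/2$. In case (a),
there are no $F_i$. We have
$L\equiv\sum_{\mathcal C}v_CC+(\lambda+\alpha)N$.

Let $0<\eta<1/2$ be small. There are arbitrarily large $k$ for which the numbers
$kv_C$, $C\in\mathcal C$, and $k(\lambda+\alpha)$ are within $\eta$ of integers
$z_C\ge0$ and $n\ge0$. The integral class $kL-\sum z_CC-nN$ is then small, and
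hence zero. Put $m=k+1$. If $\eta<1-\{v_C\}$ for all $C\in\mathcal C$, we have
$$\lfloor mv_C\rfloor\le\lfloor v_C\rfloor+z_C,\qquad
\sum_i\lfloor m\alpha_i\rfloor\le k\alpha+\alpha<n+1.$$
So $kL$ has a nonzero section $s$ such that $\dv(fs)\ge\lfloor mT\rfloor$.

Near any point $x$, the current $\{mT\}$ is the sum of a current with Lelong
number $0$ at $x$ and at most two transversal smooth curves with coefficients
less than $1$. By Skoda's theorem and H\"older's inequality, its weight is
locally integrable. Hence $fs\in A^2(mT)$.
\end{proof}

\head{Weights with a diffuse part.}
In this case, the linear term of Theorem \ref{thm-RR} outweighs the contribution
of the curves.

\begin{prop}\label{prop-diffuse}
If $R\ne0$, then $T$ is recurrent.
\end{prop}

\begin{proof}
Assume that $A^2(mT)=\{0\}$ for all large $m$. Take $Y_0$ and $\Delta$ from Lemma
\ref{lem-model}, and let $Y$ be a model of $Y_0$. We apply Theorem \ref{thm-RR}
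on $Y$ to $S=\{mT\}$, with $H$ empty. By dominated convergence,
$$\sum_C\{mv_C\}\,A\cdot C\le\sum_C\min(1,mv_C)\,A\cdot C=o(m).$$
In view of \eqref{tau}, we obtain, as $m\to+\infty$,
$$0\ge m\,R_Y\cdot K_Y+\tfrac12m^2\langle R^2\rangle
+2m\sum_C\{mv_C\}\langle R\cdot C\rangle-o(m).$$
Hence $\langle R^2\rangle=0$. By Dirichlet's theorem, we may let $m\to+\infty$ in
such a way that $\{mv_C\}\to\{v_C\}$ for every $C$ with $v_C\notin\Z$. Fatou's
lemma then gives
\begin{equation}\label{upper}
R_Y\cdot K_Y+2\kappa\le0,\qquad\text{where}\quad
\kappa=\sum_{C\subset Y_0}\{v_C\}\langle R\cdot C\rangle\ge0.
\end{equation}

On the other hand, apply \eqref{discrep} to $R_{Y_0}+\Delta$, and intersect with
the nef class $R_Y$. This gives
\begin{equation}\label{lower}
R_Y\cdot\big(K_Y+R_Y+\widetilde\Delta\big)\ge\varepsilon_0\sum_x\mu_x,
\end{equation}
where the $\mu_x\ge0$ are the Lelong numbers of the diffuse part at the points
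blown up. Fix $x\in Y_0$, and let $Y$ run through larger and larger models in
which $x$ is blown up. Then $R_Y^2\to0$, while $R_Y\cdot\widetilde\Delta$
decreases to $\sum\delta_C\langle R\cdot C\rangle\le\kappa$. Comparing
\eqref{upper} and \eqref{lower}, we find that
$-\kappa\ge\varepsilon_0\,\nu(R_{Y_0},x)$.

So $\kappa=0$, and $R_{Y_0}$ has no positive Lelong numbers. The bracketed
products are therefore ordinary intersection numbers on $Y_0$. Writing $R$ for
$R_{Y_0}$, and using \eqref{upper} and \eqref{lower} once more, we have
$$R^2=0,\qquad R\cdot K_{Y_0}=0,\qquad R\cdot C=0\quad
\text{whenever }v_C\notin\Z.$$

If $T$ has infinitely many curves, then all but finitely many of them have
$0<v_C<1$. Lemma \ref{lem-pencil} then puts us in case (b) of Lemma
\ref{lem-multiply}.

Suppose instead that $T$ has finitely many curves. Let $V$ be the span of the
integral class of $\{T\}$ and of the curves with $v_C\notin\Z$. It is a rational
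subspace, and $R\in V\cap V^\perp$. By the Hodge index theorem, $V\cap V^\perp$
is a line. Hence $R\equiv\lambda N$, with $\lambda>0$ and $N$ integral and nef.
Since $N^2=N\cdot K_{Y_0}=0$ and $h^0(K_{Y_0}-N)=0$, Riemann--Roch shows that $N$
is effective. We are then in case (a) of Lemma \ref{lem-multiply}.

In both cases $T$ is recurrent, contrary to our assumption.
\end{proof}

\head{Weights with infinitely many curves.}
It remains to treat $T=\sum_ja_jD_j$, with infinitely many distinct curves $D_j$
and $a_j>0$. Note that $a_j\to0$. By Lemma \ref{lem-multiply}, we may assume
that
\begin{equation}\label{nopencil}
\begin{gathered}
\text{no morphism from a model of $X$ onto $\PP^1$}\\
\text{contracts all but finitely many of the curves }D_j.
\end{gathered}
\end{equation}
We shall select a finite curve $H$ for which the last sum in Theorem
\ref{thm-RR} dominates the negative terms. We begin with a consequence of the
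minimal model program for surfaces.

\begin{lem}\label{lem-mmp}
Let $H$ be a smooth curve on a rational surface $Y$, and let $0<c\le1/4$. If
$K+cH$ is not pseudoeffective, then there is an integral nef class $N\ne0$ with
$K\cdot N\le0$ and $H\cdot N\le9/c$.
\end{lem}

\begin{proof}
The minimal model program for the pair $(Y,cH)$, see \cite[Chapter 3]{KM}, gives
a birational morphism $\sigma:Y\to Z$ with the following property. Put
$H_Z=\sigma_*H$. Either $Z$ maps onto a curve and $-(K_Z+cH_Z)$ is positive on
the fibers, or $Z$ has Picard number one and $-(K_Z+cH_Z)$ is ample. In the
first case, let $N$ be a general fiber. Then $K\cdot N=-2$ and $H\cdot N<2/c$.

Consider the second case. Discrepancies do not decrease during the program, so
those of $Z$ are at least $-1/4$. An exceptional curve of the minimal resolution
of $Z$ is smooth and rational. If it has self-intersection $-k$ and discrepancy
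$-d$, then $k-2\le dk\le k/4$, so $k=2$. Thus $Z$ has only Du Val singularities,
$K_Z$ is Cartier, and $K_Z^2\le9$. The class $N=-\sigma^*K_Z$ is integral and
nef, with $K\cdot N=-K_Z^2<0$ and $cH\cdot N<K_Z^2\le9$.
\end{proof}

\begin{lem}\label{lem-head}
Assume that $T=\sum a_jD_j$ satisfies \eqref{nopencil}. There are a model $Y$, a
smooth curve $H$ on $Y$, a number $c>0$, and an infinite set $\BB$ of positive
integers with bounded gaps, such that

{\rm(a)} $c/2\le\{mv_E\}\le1-c/2$ for $m\in\BB$ and all components $E$ of $H$;

{\rm(b)} $(K_Y+cH)\cdot D_j\ge10\,\tau(D_j)$ for all but finitely many $j$.
\end{lem}

\begin{proof}
{\em The initial curve.} Take $Y_0$ and $\Delta$ from Lemma \ref{lem-model}.
Finitely many curves of $\Delta$ span the same subspace of $H^2(Y_0,\R)$ as all
of them. So a remote tail of the series $\Delta$ has the class of a small real
combination of these finitely many curves. We may therefore replace $\Delta$ by
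a finite effective divisor with the same class, supported on curves of $\Delta$,
whose multiplicities are less than $1$.

Blow up until the strict transform $H_0$ of its support is smooth, and call the
new model $Y_0$ again. By \eqref{discrep}, there is an $\varepsilon\in(0,1/2]$
such that
\begin{equation}\label{start}
K_{Y_0}+(1-\varepsilon)H_0\quad\text{is pseudoeffective.}
\end{equation}
The components $E$ of $H_0$ have $v_E\notin\Z$. Fix $c\in(0,1/4]$ with
$c\le\|v_E\|$ for all of them. Let $\BB_0$ be the set of $m$ such that
$\|(m-1)v_E\|<c/2$ for all these $E$. It has bounded gaps, and (a) holds for
$H_0$ and $\BB_0$.

{\em The inductive step.} Suppose that $Y_{l-1}$, $H_{l-1}$, and $\BB_{l-1}$ have
been constructed. For large $J$, the span $V$ of $\{D_j:j>J\}$ in
$H^2(Y_{l-1},\R)$ does not depend on $J$. Choose, one at a time, curves $D_j$
outside $H_{l-1}$ which form a basis of $V$, and then one more such curve in
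$V$. We call these the new curves.

At each choice, we can take $a_j$ as small as we please. If a set of integers
has bounded gaps and $a_j$ is small enough, then its elements $m$ with
$1/4\le\{ma_j\}\le3/4$ still form a set with bounded gaps. We thus obtain a set
$\BB_l\subset\BB_{l-1}$ with bounded gaps, for which (a) holds for the new
curves as well.

The linear relation among the new curves gives a nonconstant rational function
$r$ on $Y_{l-1}$, whose divisor is supported on them. Choose a model
$\sigma:Y_l\to Y_{l-1}$ on which $r$ is a morphism, and on which the union $H_l$
of $H_{l-1}$ and the new curves is smooth. Let $Z_l$ be the reduced sum of the
new curves and the exceptional curves of $\sigma$. We claim the following.
\begin{itemize}
\item[(i)] For $0<t<1$, the class
$$K_{Y_l}+tH_l-\sigma^*(K_{Y_{l-1}}+tH_{l-1})-\min(t,1-t)Z_l$$
is that of an effective divisor.
\item[(ii)] $Z_l\cdot N\ge1$ for every integral nef class $N\ne0$ on $Y_l$.
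\item[(iii)] $Z_l\cdot D_j\ge\tau(D_j)/2$ on $Y_l$, for all but finitely many $j$.
\end{itemize}

Claim (i) follows from \eqref{discrep}, since $H_{l-1}$ is smooth. If
$Z_l\cdot N=0$, then $\sigma_*N$ is a nonzero nef class orthogonal to $V$. By
Lemma \ref{lem-pencil}, this contradicts \eqref{nopencil}, and (ii) follows.

To prove (iii), let $D=D_j$ be a curve not contained in $Z_l$. Suppose first
that $r$ is constant on $D$. With finitely many exceptions, $D$ is then a
component of a smooth fiber of $r$. So $D$ is smooth and nef. Hence
$\tau(D)\le2$, while $Z_l\cdot D\ge1$ by (ii).

Suppose next that $r$ is not constant on $D$. Let $p\ge1$ be the number of
branches of $D$ at points of $Z_l$. On the normalization of $D$, the form $dr/r$
has at most $p$ poles, all simple. So it has at most $2g(D)-2+p$ zeros. It
vanishes to order at least $m_\beta-1$ at each branch $\beta$ centered off
$Z_l$. The $p$ remaining branches satisfy $\sum(m_\beta-1)\le Z_l\cdot D-p$.
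Hence $\rho(D)\le2g(D)-2+Z_l\cdot D$, and so $\tau(D)\le Z_l\cdot D$. This
proves (iii).

{\em Conclusion.} Fix $k>9/(c\varepsilon)$. We claim that $K_{Y_k}+cH_k$ is
pseudoeffective. Otherwise, let $N$ be the class from Lemma \ref{lem-mmp}. Use
\eqref{start}, claim (i) with $t=1-\varepsilon$, and claim (ii) for the direct
images of $N$. We obtain the contradiction
$$\varepsilon k\le\big(K_{Y_k}+(1-\varepsilon)H_k\big)\cdot N\le9/c.$$

By the Zariski decomposition, a pseudoeffective class is negative on only
finitely many curves. Now fix $k'\ge k+20/c$, and use (i) with $t=c$, together
with (iii), for $k<l\le k'$. For all but finitely many $j$, we get
$$(K_{Y_{k'}}+cH_{k'})\cdot D_j\ge c\,(k'-k)\,\tau(D_j)/2\ge10\,\tau(D_j),$$
with $\tau$ computed on $Y_{k'}$. Take $Y=Y_{k'}$, $H=H_{k'}$, and
$\BB=\BB_{k'}$.
\end{proof}

The positive terms in Theorem \ref{thm-RR} are small when $b_C$ is close to $1$,
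while the negative terms are not. Averaging over $m$ removes this difficulty.

\begin{lem}\label{lem-average}
Let $\Lambda>0$, and let $(n-1)\Lambda<m_n\le n\Lambda$ for $n=1,2,\ldots$. If
$0<\Lambda a\le1/100$, then
$$\sum_{n=1}^M\{m_na\}^2\le9\sum_{n=1}^Mq(m_na)\quad\text{for all }M,
\qquad\liminf_{M\to+\infty}\frac1M\sum_{n=1}^Mq(m_na)\ge\frac1{10}.$$
\end{lem}

\begin{proof}
Put $\alpha=\Lambda a$ and $w=\lfloor1/(2\alpha)\rfloor$. If $\{m_na\}\le3/4$,
then $\{m_na\}^2\le3q(m_na)$. If $\{m_na\}>3/4$, then $n>w$, and
$m_na-m_{n-w}a$ lies between $0.48$ and $0.51$. In that case $\{m_{n-w}a\}$ lies
between $0.24$ and $0.52$, so that $\{m_na\}^2\le1\le6q(m_{n-w}a)$. Summing
gives the first inequality.

For the second, note that $q(m_na)$ differs by at most $\alpha$ from the mean of
$q$ over $[(n-1)\alpha,n\alpha]$, and that $q$ has mean $1/6$.
\end{proof}

\begin{prop}\label{prop-curves}
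If $T=\sum a_jD_j$ satisfies \eqref{nopencil}, then $T$ is recurrent.
\end{prop}

\begin{proof}
Take $Y$, $H$, $c$, and $\BB$ from Lemma \ref{lem-head}. Choose $\Lambda$ and
elements $m_n\in\BB$ with $(n-1)\Lambda<m_n\le n\Lambda$. Choose $J$ such that
for $j>J$, the curve $D_j$ is not contained in $H$, it satisfies (b) of that
lemma, and $\Lambda a_j\le1/100$.

Apply Theorem \ref{thm-RR} on $Y$ to $\{mT\}$, for $m\in\BB$. Apart from the
$D_j$ with $j>J$, the current $T$ has finitely many curves on $Y$. Their
contribution is bounded below by a constant $-C_0$ independent of $m$. Thus
$$2\dim A^2(mT)\ge\sum_{j>J}\tau(D_j)\big(10\,q(ma_j)-\{ma_j\}^2\big)-C_0.$$
We average over $m=m_1,\dots,m_M$. By Lemma \ref{lem-average}, and since
$\tau\ge1$,
$$\frac2M\sum_{n=1}^M\dim A^2(m_nT)\ge
\sum_{j>J}\frac1M\sum_{n=1}^Mq(m_na_j)-C_0.$$
The series on the right has infinitely many nonnegative terms, each with lower
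limit at least $1/10$. So the right hand side tends to $+\infty$ with $M$.
\end{proof}

\head{The dichotomy for the expansion.}
The three cases together cover all currents.

\begin{thm}\label{thm-rec}
Let $T$ be a closed positive $(1,1)$-current with integral class on a smooth
projective rational surface. If $A^2(mT)\ne\{0\}$ for one positive integer $m$,
then this holds for infinitely many $m$.
\end{thm}

\begin{proof}
Replacing $T$ by a multiple, we may assume that $A^2(T)\ne\{0\}$. If $R\ne0$, we
apply Proposition \ref{prop-diffuse}. If $R=0$, and either $T$ has finitely many
curves or \eqref{nopencil} fails, we apply Lemma \ref{lem-multiply} with
$\lambda=0$. In the remaining case, we apply Proposition \ref{prop-curves}.
\end{proof}

\section{Bergman spaces of domains in $\C^3$}
\label{sec-domains}

\noindent{\bf Preliminaries.}
Let $u\not\equiv-\infty$ be plurisubharmonic on $\C^2$, with logarithmic growth.
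This means that $u(\zeta)\le d\log(1+|\zeta|)+O(1)$ for some positive integer
$d$. Then $u$ extends to a plurisubharmonic weight on the line bundle $\OO(d)$
over $\PP^2$. Let $T$ be its curvature current. Sections of finite norm extend
across the line at infinity, so the map $g\mapsto g\,d\zeta_1\wedge d\zeta_2$
gives an identification
\begin{equation}\label{ident}
A^2(\C^2,e^{-2mu})\cong A^2(mT),\qquad m=1,2,\ldots.
\end{equation}

\head{Hartogs domains.}
The norm expansion now transfers Theorem \ref{thm-rec} to $\Omega_u$.

\begin{thm}\label{thm-hartogs}
If $u$ is plurisubharmonic on $\C^2$ and has logarithmic growth, then
$A^2(\Omega_u)$ is trivial or infinite-dimensional.
\end{thm}

\begin{proof}
By \eqref{normexp} and \eqref{ident}, we have
$\dim A^2(\Omega_u)=\sum_{m\ge1}\dim A^2(mT)$. By Theorem \ref{thm-rec}, this sum
is $0$ or $+\infty$.
\end{proof}

\head{Balanced domains.}
Here the zero variety is the exceptional divisor over the origin.

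\begin{thm}\label{thm-main}
The Bergman space of every pseudoconvex balanced domain in $\C^3$ is trivial or
infinite-dimensional.
\end{thm}

\begin{proof}
Write the domain as $\Omega=\{h<1\}$. If $h\equiv0$, then $\Omega=\C^3$ and the
space is trivial. Otherwise, $u(\zeta)=\log h(\zeta_1,\zeta_2,1)$ is
plurisubharmonic and not identically $-\infty$. It has logarithmic growth,
because $\Omega$ contains a ball about the origin. The map
$(\zeta,w)\mapsto(w\zeta_1,w\zeta_2,w)$ is a biholomorphism from
$\Omega_u\setminus\{w=0\}$ onto $\Omega\setminus\{z_3=0\}$. Analytic sets are
removable for the Bergman space, so $A^2(\Omega)$ is isometric to
$A^2(\Omega_u)$. Now apply Theorem \ref{thm-hartogs}.
\end{proof}

\head{General pseudoconvex domains.}
Let $\Omega\subset\C^n$ be pseudoconvex, and let $G(\cdot,a)$ be its
pluricomplex Green function with pole at $a\in\Omega$. The Azukawa indicatrix
$$I_\Omega(a)=\Big\{z\in\C^n:\ \limsup_{\lambda\to0}
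\big(G(a+\lambda z,a)-\log|\lambda|\big)<0\Big\}$$
is a pseudoconvex balanced domain. B\l ocki and Zwonek \cite{BZ} proved that
$A^2(\Omega)$ is infinite-dimensional whenever $A^2(I_\Omega(a))$ is. Combined
with Theorem \ref{thm-main}, this extends their Corollary 6 from $\C^2$ to
$\C^3$.

\begin{cor}\label{cor-BZ}
Let $\Omega\subset\C^3$ be a pseudoconvex domain. If $A^2(I_\Omega(a))$ is
nontrivial for some $a\in\Omega$, then $A^2(\Omega)$ is infinite-dimensional.
\end{cor}

\begin{rem}
The passage to \eqref{count} uses that on a surface the Euler characteristic
bounds the number of sections from below. This is no longer so on a zero variety
of dimension three or more, and the argument therefore stops at $\C^3$. Note
also that for a smooth semipositive weight on the anticanonical bundle of a
projective manifold, $A^2(T)$ contains the constants. An analogue of Theorem
\ref{thm-rec} in higher dimensions would thus contain a nonvanishing theorem for
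pluri-anticanonical sections.
\end{rem}

\end{document}
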